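# Short proofs for the geometric Dirac operators on the noncommutative torus and on $M_2(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lira-Torres and Majid proved that full geometric realisability singles out the standard Dirac operator on the noncommutative torus. They also solved the corresponding local equations on $M_2(\mathbb C)$. Both proofs depend on computer algebra. We prove both theorems by hand, replacing each computation by a trace identity. For $M_2(\mathbb C)$ the argument also removes a genericity assumption and gives further solutions.

## 1. Known results and what is new

Beggs and Majid [2] construct spectral triples from a Clifford action and a bimodule connection on spinors. In this framework, Lira-Torres and Majid [1] prove two main theorems. I know of no proofs other than theirs.

* **The torus** [1, Theorem 3.4]. Take the Euclidean metric, any weak quantum Levi-Civita connection, and rank two spinors. The only fully geometrically realised Dirac operator is the standard one, and both connections vanish on the bases. The proof takes the four-parameter family of weak Levi-Civita connections from [3] and searches it with Mathematica. The calculation is repeated for all torsion-free connections in [1, Proposition 3.5].
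* **The matrix algebra** [1, Theorem 4.3]. In a one-parameter family of Levi-Civita connections, only the flat one admits a compatible inner spinor connection. Its braiding and grading are multiples of the commutator of the two Clifford matrices. The proof puts coordinates on a five-parameter family of Clifford matrices, finds the generic solution by computer, and then uses normal forms for the charge conjugation.

Theorems A and B below contain these two theorems. The new proofs use no computer, no classification of connections, no coordinates on Clifford matrices, and no general normal forms for charge conjugations.

* On the torus, one trace shows that the Christoffel symbols are antisymmetric in one pair of indices. Zero torsion makes them symmetric in another pair, so they vanish.
* On $M_2(\mathbb C)$, the covariance equation sets a scalar matrix equal to a traceless one, so both sides vanish.

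Theorem B also gives more than [1, Theorem 4.3]. It is an exact classification, and it shows that one of the side conditions in [1] suffices by itself. As a consequence, the Beggs–Majid operator on $M_2(\mathbb C)$ has a full geometric realisation (Section 5). The alternative metric in the appendix of [1] is not treated here.

**Credit.** The identities (L), (3) and (4) below are in [1] and are rederived here. The use of antihermiticity to normalise the Clifford matrices and remove a constant term follows [1, 4]. Step 3 of Theorem A adapts two classical facts: a connection compatible with Clifford multiplication is metric, and the Levi-Civita connection is unique. Majid [5] proves a version of the first fact for the spinor module $A\oplus\Omega^1$.

## 2. Definitions

We use the setting of [1, §2.2]. Indices run over $1,2$, and repeated indices are summed. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\{X,Y\}=XY+YX$.

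Let $A$ be a unital $*$-algebra with centre $\mathbb C$ and a faithful positive trace $\tau$. The bimodule $\Omega^1$ of one-forms has a central self-adjoint basis $s^1,s^2$, and $da=(\partial_ja)s^j$. The spinor bimodule has a central basis $e^1,e^2$. We write spinors as rows $\psi\in A^2$, with matrices acting on the right.

A *bimodule connection* on a bimodule $E$ is a linear map $\nabla:E\to\Omega^1\otimes_AE$ such that
$$\nabla(ae)=da\otimes e+a\nabla e,\qquad \nabla(ea)=(\nabla e)a+b(e\otimes da)$$
for a bimodule map $b$, called its *braiding*. On one-forms and on spinors we write
$$\nabla s^j=\omega^j_{kl}\,s^k\otimes s^l,\qquad b(s^j\otimes s^m)=B^{jm}_{kl}\,s^k\otimes s^l,$$
$$\nabla_{\mathcal S}e^\alpha=(S_k)^\alpha{}_\beta\,s^k\otimes e^\beta,\qquad b_{\mathcal S}(e^\alpha\otimes s^j)=(\Sigma^j_k)^\alpha{}_\beta\,s^k\otimes e^\beta .$$
The entries of $\omega$ and $S_k$ lie in $A$. Those of $B$ and $\Sigma^j_k$ are central, so they lie in $\mathbb C$. Applying the two Leibniz rules to $ae^\alpha=e^\alpha a$ gives
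$$[a,S_k]=(\partial_ja)(\Sigma^j_k-\delta^j_k)\qquad(a\in A).\tag{L}$$

A Clifford action is given by two matrices $C^1,C^2\in M_2(\mathbb C)$. A charge conjugation is given by a matrix $J\in GL_2(\mathbb C)$. The associated operators are
$$D\psi=(\partial_k\psi+\psi S_k)C^k,\qquad \mathcal J\psi=\bar\psi J,$$
where a bar means that $*$ is applied to each entry. Put $\rho(X)=J^{-1}\bar XJ$. The *local axioms*, with signs $\epsilon,\epsilon'=\pm1$, are
$$\bar JJ=\epsilon,\tag{A1}$$
$$\rho(C^j)=\epsilon'\,\Sigma^j_kC^k,\tag{A2}$$
$$\rho(S_j)\,\Sigma^j_k=S_k,\tag{A3}$$
$$C^jS_k-B^{jm}_{kl}S_mC^l=\omega^j_{kl}C^l.\tag{A4}$$
Axiom (A4) says that the Clifford action is covariantly constant. By (A1), $\rho$ is an antilinear algebra automorphism of $M_2(\mathbb C)$ with $\rho^2=\mathrm{id}$.

A *grading* of sign $\epsilon''=\pm1$ is a matrix $\gamma\in M_2(\mathbb C)$ with
$$\gamma^2=1,\qquad\{\gamma,C^j\}=0,\qquad[\gamma,S_k]=0,\qquad\rho(\gamma)=\epsilon''\gamma.$$

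The *Clifford condition* asks that the assignment $s^j\wedge s^k\mapsto C^kC^j\varphi-\kappa g^{jk}$ respect the relations among two-forms. Here $g^{jk}$ is the inverse metric, $\varphi\in GL_2(\mathbb C)$ and $\kappa\ne0$.

A *full realisation* consists of data satisfying (A1)–(A4) and the Clifford condition, such that $D$ is antihermitian and $\mathcal J$ is an antilinear isometry for
$$\langle\phi,\psi\rangle=\tau(\phi_\alpha^*\psi_\alpha).$$
A grading, if used, must be hermitian. Since $\tau$ is a trace, $\mathcal J$ is an isometry whenever $J$ is unitary.

Like [1], we use one background result, only to identify the outcome as a spectral triple. By [2, §2.2], if $b_{\mathcal S}$ is invertible, then (A1)–(A3) imply Connes' algebraic axioms. These are $\mathcal J^2=\epsilon$, $\mathcal JD=\epsilon'D\mathcal J$, and the order zero and order one conditions. A grading anticommutes with $D$ and satisfies $\mathcal J\gamma=\epsilon''\gamma\mathcal J$. The hermitian operator $iD$ therefore has signs $(\epsilon,-\epsilon',\epsilon'')$. KO-dimensions $0,1,2$ correspond to $(+,+,+)$, to $(+,-)$ with no grading, and to $(-,+,-)$.

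## 3. The noncommutative torus

Let $A$ be generated by unitaries $u_1,u_2$ with $u_2u_1=e^{i\vartheta}u_1u_2$. The rotation is irrational, so the centre is $\mathbb C$. The trace and the derivations are
$$\tau(u_1^mu_2^n)=\delta_{m0}\delta_{n0},\qquad \partial_ju_k=i\delta_{jk}u_k\quad\text{(no sum)}.$$
The forms $s^j$ are closed and generate a Grassmann algebra. Hence $\nabla$ is torsion free exactly when $\omega^j_{kl}=\omega^j_{lk}$. Weak quantum Levi-Civita connections are torsion free by definition.

The metric is $s^1\otimes s^1+s^2\otimes s^2$. As in [1] we take $\varphi=1$ and $\kappa=1$, so the Clifford condition is
$$\{C^j,C^k\}=2\delta^{jk}.$$

**Theorem A.** *Let $\nabla$ be any torsion-free bimodule connection on $\Omega^1$. A full realisation exists if and only if $\nabla s^j=0$ for $j=1,2$. Up to a constant unitary change of spinor basis, the full realisations are exactly*
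$$\nabla_{\mathcal S}e^\alpha=0,\qquad C^j=\sigma_j,\qquad D\psi=(\partial_j\psi)\sigma_j,$$
*with either $J=q\sigma_1$ and $\epsilon=\epsilon'=1$, or $J=q\sigma_2$ and $\epsilon=\epsilon'=-1$, where $|q|=1$. In both cases the gradings are $\pm\sigma_3$, with $\epsilon''=-1$. The operator $iD$ gives a spectral triple of KO-dimension $1$ in the first case (ignoring $\gamma$) and $2$ in the second.*

**Proof.** Suppose we have a full realisation.

*Step 1: the coefficients are constant.* Put $a=u_j$ in (L) and multiply on the left by $u_j^{-1}$:
$$S_k-u_j^{-1}S_ku_j=i(\Sigma^j_k-\delta^j_k)\qquad\text{(no sum)}.$$
The trace $\tau$ kills each entry on the left, and each entry on the right is a complex number. So both sides vanish. Thus $\Sigma^j_k=\delta^j_k$, and the entries of $S_k$ are central and hence lie in $\mathbb C$. The same argument applies to $\Omega^1$, which also has a central basis. It gives $B^{jm}_{kl}=\delta^m_k\delta^j_l$ and $\omega^j_{kl}\in\mathbb C$.

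*Step 2: the Clifford matrices.* The subspaces $u_1^mu_2^n\,\mathbb C^2$ are mutually orthogonal, and $D$ acts on them by the matrices
$$imC^1+inC^2+S_kC^k.\tag{1}$$
So $D$ is antihermitian exactly when $C^1,C^2$ are hermitian and $S_kC^k$ is antihermitian.

Then $-iC^1C^2$ is a hermitian involution, and $C^1$ exchanges its eigenspaces. Choose a unit row vector $\xi$ fixed by $-iC^1C^2$. In the orthonormal basis $\xi,\ \xi C^1$ we have $C^1=\sigma_1$ and $-iC^1C^2=\sigma_3$, so $C^2=\sigma_2$.

*Step 3: both connections vanish.* By Step 1, (A4) reads $[C^j,S_k]=\omega^j_{kl}C^l$. Since $\operatorname{tr}(C^jC^l)=2\delta^{jl}$, this gives
$$2\,\omega^j_{kl}=\operatorname{tr}\big([C^j,S_k]\,C^l\big)=\operatorname{tr}\big(S_k\,[C^l,C^j]\big).$$
So $\omega^j_{kl}$ is antisymmetric in $j,l$. It is also symmetric in $k,l$. Therefore
$$\omega^j_{kl}=\omega^j_{lk}=-\omega^k_{lj}=-\omega^k_{jl}=\omega^l_{jk}=\omega^l_{kj}=-\omega^j_{kl},$$
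and $\omega=0$.

Now $S_k$ commutes with $\sigma_1$ and $\sigma_2$, so it is a scalar. By (A3) this scalar is real. Hence $S_k\sigma_k$ is hermitian. It is also antihermitian by Step 2, so $S_1=S_2=0$.

*Step 4: the signs.* We have $\bar\sigma_j=\sigma_1\sigma_j\sigma_1$ for $j=1,2$. So (A2) says that $\sigma_1J$ commutes with $\sigma_1,\sigma_2$ if $\epsilon'=1$, and anticommutes with them if $\epsilon'=-1$. Thus $\sigma_1J$ is a multiple of $1$ or of $\sigma_3$, that is, $J=q\sigma_1$ or $J=q\sigma_2$ respectively. Then $\bar JJ=\epsilon'|q|^2$, so (A1) says that $|q|=1$ and $\epsilon=\epsilon'$.

The involutions anticommuting with $\sigma_1,\sigma_2$ are $\pm\sigma_3$. They are real and anticommute with $J$, so they are gradings with $\epsilon''=-1$.

*Converse.* For the listed data, (A3) and (A4) read $0=0$. Step 4 verifies (A1), (A2) and the grading. The matrix $J$ is unitary and $\gamma$ is hermitian. By (1), $iD$ is a direct sum of hermitian matrices with eigenvalues $\pm\sqrt{m^2+n^2}$. It is therefore essentially self-adjoint with compact resolvent. The commutator $[D,a]\psi=(\partial_ja)\psi\sigma_j$ is bounded. The signs of $iD$ are $(+,-)$ and $(-,+,-)$ in the two cases. ∎

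**Remark.** Allowing general $\varphi,\kappa$ only rescales $D$. The Clifford condition becomes $\{C^j,C^k\}=2\kappa\delta^{jk}\varphi^{-1}$. The $C^j$ are then invertible and anticommute, so they are traceless. They are hermitian by (1), so their common square is a scalar $\lambda^2>0$. Theorem A applies to $C^j/\lambda$.

## 4. The matrix algebra

Let $A=M_2(\mathbb C)$ with its usual trace. Put $\theta_j=\frac i2\sigma_j\in A$ and $\partial_j=[\theta_j,\,\cdot\,]$. The $\theta_j$ multiply the entries of spinors, so they commute with the complex matrices $C^j,J,\Sigma^j_k$, which act on the spinor index. We have $\theta_j^*=-\theta_j$, and $1,\theta_1,\theta_2$ are linearly independent.

The metric is $i(s^2\otimes s^1-s^1\otimes s^2)$. The Levi-Civita connections considered in [1, §4.1] depend on a real parameter $\mu$, and $\mu=0$ is the flat one. They are given by
$$\omega^j_{kl}=\theta_k\delta^j_l-\theta_mB^{jm}_{kl},$$
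where the only coefficients of $B$ that can be nonzero are
$$B^{11}_{11}=B^{22}_{22}=B^{12}_{21}=B^{21}_{12}=-1,\qquad B^{11}_{12}=-2i\mu,\qquad B^{22}_{21}=2i\mu.$$

A spinor connection is *inner* if $S_k=\theta_k-\theta_j\Sigma^j_k$. This satisfies (L) for every $\Sigma$. By a *solution* we mean an inner spinor connection satisfying (A2)–(A4). A pair $C^1,C^2$ has *type II*, in the terminology of [1], if both matrices are traceless and their determinants agree. Put
$$K=[C^1,C^2],\qquad\Delta=\det K,\qquad\text{so that } K^2=-\Delta.$$

**Theorem B.** *Let $C^1,C^2$ be nonzero and traceless, let $J$ satisfy (A1), and let $\epsilon'=\pm1$.*

*(a) If a solution exists, then $\mu=0$.*

*Now let $\mu=0$ and let $C^1,C^2$ be linearly independent.*

*(b) The solutions are exactly $\Sigma^j_k=\zeta^j_kK$, where $\zeta\in M_2(\mathbb C)$ satisfies*
$$\rho(C^j)=\epsilon'\,\zeta^j_k\,KC^k.\tag{R}$$

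*(c) For every solution, $\Delta\neq0$ and the gradings are exactly $\gamma=\pm K/\sqrt{-\Delta}$. If $\epsilon''$ is their sign, then*
$$\bar\zeta\zeta=\frac{\epsilon''}{|\Delta|},\qquad\det\zeta=-\frac{\epsilon''|\Delta|}{\Delta^2}.\tag{2}$$

*(d) Equation (R) is solvable if and only if $\Delta\ne0$ and $\rho(K)\in\mathbb CK$, and then $\zeta$ is unique. For every $J$ there is a pair of type II with these properties.*

**Comparison with [1, Theorem 4.3].** That theorem asserts (a) for its type II family. It gives the solutions in (b) with $\bar\zeta\zeta=1$ and $\det\zeta=-1/\Delta^2$, and the grading in (c), subject to (R) and $\rho(\gamma)=\epsilon''\gamma$. Its formulas presuppose $\Delta\ne0$, which implies our independence hypothesis.

By (2), its two conditions on $\zeta$ select exactly the solutions with $|\Delta|=1$ and $\epsilon''=1$. They arise in [1] from splitting one equation into two, and they are not necessary conditions. Example 2 below has $\epsilon''=-1$.

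**Proof.** *Step 1: the equations.* We have $\rho(S_j)=-\theta_j+\theta_m\rho(\Sigma^m_j)$. Substitute this and the formulas for $S$ and $\omega$ into (A3) and (A4). The differences between the two sides are, respectively,
$$\theta_m\big(\rho(\Sigma^m_j)\Sigma^j_k-\delta^m_k\big)\qquad\text{and}\qquad-\theta_m\big(C^j\Sigma^m_k-B^{jn}_{kl}\Sigma^m_nC^l\big).$$
The $\theta_m$ are independent. So (A3) is equivalent to
$$\rho(\Sigma^m_j)\,\Sigma^j_k=\delta^m_k.\tag{3}$$
Likewise (A4) says that, for each $m$, the matrices $X=\Sigma^m_1$ and $Y=\Sigma^m_2$ satisfy
$$\begin{aligned}\{C^2,X\}&=0,&\qquad\{C^1,X\}&=-2i\mu\,XC^2,\\ \{C^1,Y\}&=0,&\qquad\{C^2,Y\}&=2i\mu\,YC^1.\end{aligned}\tag{4}$$

*Step 2: proof of (a).* For $2\times2$ matrices $C,Z$ with $C$ traceless, the polarised Cayley–Hamilton identity is
$$\{C,Z\}=\operatorname{tr}(Z)\,C+\operatorname{tr}(CZ)\,1.\tag{5}$$
In particular, if $C\ne0$, then $Z$ anticommutes with $C$ exactly when $\operatorname{tr}Z=\operatorname{tr}(CZ)=0$.

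The first equation of (4) therefore makes $X$ and $XC^2$ traceless. In the second equation, the left side is then a scalar by (5), and the right side is traceless. So both vanish, and $\mu\,\Sigma^m_1C^2=0$ for $m=1,2$. By (3),
$$\mu\,C^2=\rho(\Sigma^1_m)\,\mu\,\Sigma^m_1C^2=0.$$
Since the matrix $C^2$ is nonzero, $\mu=0$.

*Step 3: proof of (b).* For $\mu=0$, equations (4) say that each $\Sigma^j_k$ anticommutes with $C^1$ and $C^2$. The form $\operatorname{tr}(ZW)$ is nondegenerate on the three-dimensional space of traceless matrices. So by (5), the matrices anticommuting with both $C^j$ form a line.

This line contains $K$, since $\operatorname{tr}K=\operatorname{tr}(C^jK)=0$. Also $K\neq0$, because the traceless matrices commuting with $C^1$ are its multiples. Hence (4) says exactly that $\Sigma^j_k=\zeta^j_kK$, and then (A2) is (R).

It remains to show that (R) implies (3). Since $K$ anticommutes with the $C^j$, we have $[KC^1,KC^2]=\Delta K$. Taking the commutator of the two equations (R) gives
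$$\rho(K)=\Delta\det(\zeta)\,K.\tag{6}$$
Hence $c:=\rho(K)K=-\Delta^2\det\zeta$ is a scalar. Now apply $\rho$ to (R) and use (R) again:
$$C^j=\bar\zeta^j_k\,\zeta^k_l\,\rho(K)K\,C^l=c\,(\bar\zeta\zeta)^j_l\,C^l.$$
The $C^l$ are independent, so $c\,\bar\zeta\zeta=1$. This is (3).

*Step 4: proof of (c).* Since $c\ne0$, we have $\Delta\ne0$. A grading must lie on the line $\mathbb CK$, whose only involutions are $\gamma=\pm K/\sqrt{-\Delta}$. These commute with every $\Sigma^j_k$, and hence with $S_k$. By (6), $\rho(\gamma)$ is an involution on the same line, so $\rho(\gamma)=\epsilon''\gamma$ for some sign $\epsilon''$. Thus both are gradings. Finally,
$$c=|\Delta|\,\rho(\gamma)\gamma=\epsilon''|\Delta|.$$
Together with $c\,\bar\zeta\zeta=1$ and $c=-\Delta^2\det\zeta$, this gives (2).

*Step 5: proof of (d).* Necessity follows from (c) and (6). Conversely, suppose that $\Delta\ne0$ and $\rho(K)\in\mathbb CK$. By (5), the matrices anticommuting with $K$ form a plane $V$, with basis $C^1,C^2$. Both $\rho$ and left multiplication by $K$ map $V$ bijectively to itself. So each $\rho(C^j)$ has a unique expansion in the basis $KC^1,KC^2$, and this solves (R) uniquely.

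Now let $J$ be given. Since $\rho$ is an antilinear involution, the traceless matrices fixed by $\rho$ are a real form of the space of traceless matrices. On this real form, $\operatorname{tr}(ZW)$ is real and nondegenerate. Choose an orthogonal basis, scaled so that each element has square $\pm1$. Two of its three elements have the same square; call them $C^1,C^2$. They have type II and anticommute by (5). So $K=2C^1C^2$ is invertible and fixed by $\rho$. ∎

## 5. Spectral triples on $M_2(\mathbb C)$

For any solution, (A2) gives
$$D\psi=(\theta_k\psi-\psi\theta_j\Sigma^j_k)C^k=\theta_j\psi\,C^j-\epsilon'\,\psi\theta_j\,\rho(C^j).\tag{7}$$
Suppose that the $C^j$ are hermitian and $J$ is unitary. Then the $\rho(C^j)$ are hermitian. Left and right multiplication by $\theta_j$ are antihermitian, so $D$ is antihermitian.

The relations among two-forms are $s^1\wedge s^2=s^2\wedge s^1=0$ and $s^1\wedge s^1=s^2\wedge s^2$. The inverse metric has $g^{21}=-g^{12}=i$ and zero diagonal. So the Clifford condition holds whenever $C^1,C^2$ are invertible, anticommute and have equal squares: take $\kappa=1$ and $\varphi=i(C^1C^2)^{-1}$.

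Both examples below meet these conditions and those of Theorem B(d), with $\mu=0$. They are therefore full realisations.

**Example 1: the spectral triples of [1, Corollary 4.9].** Take
$$C^1=\frac{\sigma_1}{\sqrt2},\qquad C^2=\frac{\epsilon'\sigma_3}{\sqrt2},\qquad J=\frac{\sigma_3-\sigma_1}{\sqrt2}.$$
Then $\rho(C^1)=-\epsilon'C^2$ and $\rho(C^2)=-\epsilon'C^1$. So $K=-i\epsilon'\sigma_2$ satisfies $\rho(K)=-K$. We get $\gamma=\pm\sigma_2$ and $\epsilon=\epsilon''=1$. Formula (7) becomes
$$D\psi=(\theta_1\psi+\psi\theta_2)C^1+(\theta_2\psi+\psi\theta_1)C^2.$$
The KO-dimension is $0$ if $\epsilon'=-1$, and $1$ (ignoring $\gamma$) if $\epsilon'=1$.

**Example 2: the Beggs–Majid operator is fully realised.** Take $C^j=\sigma_j$, $J=\sigma_2$ and $\epsilon=\epsilon'=-1$. Then $\rho$ negates all three Pauli matrices, so it fixes $K=2i\sigma_3$. We get $\gamma=\sigma_3$, $\epsilon''=-1$ and KO-dimension $2$. Formula (7) becomes $D\psi=(\partial_j\psi)\sigma_j$, that is,
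$$D(x,y)=i\,\big([E_{12},y],\,[E_{21},x]\big),$$
where $E_{12},E_{21}$ are matrix units.

This is $i$ times the hermitian operator of [2, §3.1]. The spinor connection used there has $S_k=0$ and fails covariance, as noted in [1, Remark 4.5]. Solving (R) gives a different connection with the same Dirac operator:
$$\zeta=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S_1=\theta_1+i\theta_2\gamma,\qquad S_2=\theta_2-i\theta_1\gamma.$$
By Theorem B it satisfies all the local axioms, including covariance. It has $\bar\zeta\zeta=-\tfrac14$, so it lies outside the family in [1, Theorem 4.3].

## References

[1] E. Lira-Torres and S. Majid, *Geometric Dirac operator on noncommutative torus and $M_2(\mathbb C)$*, arXiv:2208.07821.

[2] E. J. Beggs and S. Majid, *Spectral triples from bimodule connections and Chern connections*, J. Noncommut. Geom. 11 (2017), 669–701.

[3] E. J. Beggs and S. Majid, *Quantum Riemannian Geometry*, Grundlehren der mathematischen Wissenschaften 355, Springer, 2020.

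[4] E. Lira-Torres and S. Majid, *Geometric Dirac operator on the fuzzy sphere*, Lett. Math. Phys. 112 (2022), article 10.

[5] S. Majid, *Dirac operator associated to a quantum metric*, J. Noncommut. Geom. 19 (2025), 573–600.
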